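\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\begin{document}

\title[Numerical index one in complex superreflexive spaces]
{Numerical Index One\\ in complex superreflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the complex superreflexive Banach spaces with numerical index one. They are all finite-dimensional, so the complex Hilbert space $\ell_2$, for instance, has no equivalent norm with numerical index one. This settles, for superreflexive spaces, the question of whether a theorem of L\'opez, Mart\'in and Pay\'a (1999) holds for complex scalars. Moreover, every such space has a $1$-unconditional basis, and their isometry classes correspond to the finite perfect graphs in which each maximal clique meets each maximal stable set. The same classification holds for the Lipschitz numerical index. The proofs use a winding number argument in an ultrapower and the unit theorem for algebraic varieties.
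\end{abstract}

\maketitle

\section{Introduction}

A Banach space has numerical index one when the norm of each of its operators can be read off from the numerical range. The spaces $C(K)$ and $L_1(\mu)$ have this property \cite{DMPW70}. Two of the main goals of the theory have been to describe the spaces that share it, and to find out which spaces can be renormed to have it. An account of both problems is given in the survey \cite{KMP06}.

We denote by $B_X$, $S_X$ and $X^\ast$ the closed unit ball, the unit sphere and the dual of a Banach space $X\neq\{0\}$. The symbol $\co$ stands for the convex hull and $\T$ for the unit circle. The \emph{numerical radius} of a bounded linear operator $T$ on $X$ and the \emph{numerical index} of $X$ are
\begin{align*}
w(T)&:=\sup\{|x^\ast(Tx)| \colon x\in S_X,\ x^\ast\in S_{X^\ast},\ x^\ast(x)=1\},\\
n(X)&:=\inf\{w(T)\colon \|T\|=1\}.
\end{align*}
Thus $n(X)=1$ means that $w(T)=\|T\|$ for all $T$. If this equality is required only for rank-one operators, one obtains the \emph{alternative Daugavet property} \cite{MO04}.

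Wang, Huang and Tan \cite{WHT14} extended these notions to a Lipschitz map $F\colon X\to X$, with Lipschitz constant $\|F\|_L$, by setting
\[
w_L(F):=\sup\left\{\frac{|x^\ast(F(x)-F(y))|}{\|x-y\|}\colon x\neq y,\ x^\ast\in S_{X^\ast},\ x^\ast(x-y)=\|x-y\|\right\}.
\]
The \emph{Lipschitz numerical index} is $n_L(X):=\inf\{w_L(F)\colon\|F\|_L=1\}$, and it is at most $n(X)$. P\'erez-Hern\'andez \cite{PH25} showed that the two indices agree on real separable spaces and on real dual spaces, and that they can differ on complex spaces. As recalled there, $n(X)=1$ still implies $n_L(X)=1$ for a large class of complex spaces, including the reflexive ones \cite{AKMMS10,KMMW15}. Our concern is which spaces these are. What was known depends strongly on the scalar field.

\subsubsection*{Real case}

McGregor \cite{McG71} proved, over either field, that a finite-dimensional space has numerical index one if and only if
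\begin{equation}\label{eq:McG}
|b(a)|=1\quad\text{for all extreme points $a$ of $B_X$ and $b$ of $B_{X^\ast}$.}
\end{equation}
L\'opez, Mart\'in and Pay\'a \cite{LMP99} obtained the same identity for denting points in any dimension. They deduced that a real reflexive space with numerical index one is finite-dimensional. Later, Avil\'es et al.\ \cite{AKMMS10} found a copy of $\ell_1$ in the dual of every infinite-dimensional real space with numerical index one. Both proofs depend on the fact that a real scalar of modulus one is $1$ or $-1$. In finite dimension, Reisner \cite{Rei91} used perfect graphs to describe the spaces that satisfy \eqref{eq:McG} and have a $1$-unconditional basis.

\subsubsection*{Complex case}

Here the values in \eqref{eq:McG} range over a circle, and the real arguments break down. Whether the theorem of \cite{LMP99} holds for complex spaces has remained open; see \cite{PRS26} for a recent statement of the problem. We know of no earlier example of a complex Banach space that cannot be renormed to have numerical index one. In finite dimension, Kim and Lee \cite{KL09} carried Reisner's description over to complex scalars, again assuming a $1$-unconditional basis.

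\medskip

We prove that \emph{a complex superreflexive space with numerical index one is finite-dimensional}, and that the alternative Daugavet property is enough for this conclusion (Section \ref{sec:super}). We then prove that \emph{a finite-dimensional complex space with numerical index one always has a $1$-unconditional basis} (Section \ref{sec:finite}), which is false for real scalars. Together, these results show that the complex superreflexive spaces with $n(X)=1$, or with $n_L(X)=1$, are exactly the complex versions of Reisner's spaces. The first proof replaces the disconnectedness of $\{-1,1\}$ by the fact that the circle is not a retract of the disc. The second starts from the unit theorem of Rosenlicht and Samuel. We do not settle the case of reflexive spaces that are not superreflexive.

\section{Complex superreflexive Banach spaces}\label{sec:super}

This section is devoted to the following theorem.

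\begin{thm}\label{thm:super}
Let $X$ be an infinite-dimensional complex superreflexive Banach space. If $B_X=\overline{\co}(\T\A)$ and $B_{X^\ast}=\overline{\co}(\T\B)$, then
\begin{equation}\label{eq:inf}
\inf\{|b(a)|\colon a\in\A,\ b\in\B\}=0 .
\end{equation}
Consequently, $X$ fails the alternative Daugavet property, and $n_L(X)\leq n(X)<1$.
\end{thm}

The last assertion will follow from \eqref{eq:inf} and a known lemma, which is essentially \cite[Lemma 1]{LMP99}. We include its short proof.

\begin{lem}\label{lem:LMP}
A reflexive space with the alternative Daugavet property satisfies \eqref{eq:McG}.
\end{lem}

\begin{proof}
Suppose first that $a\in B_X$ is strongly exposed by $x^\ast\in S_{X^\ast}$ and that $b\in B_{X^\ast}$ is strongly exposed by $x\in S_X$. The operator $x^\ast(\cdot)\,x$ has numerical radius one. Hence there are $x_k\in S_X$ and $x_k^\ast\in S_{X^\ast}$ with $x_k^\ast(x_k)=1$ and $|x^\ast(x_k)|\,|x_k^\ast(x)|\to1$. Suitable rotations of $x_k$ and $x_k^\ast$ converge in norm to $a$ and $b$, so $|b(a)|=1$. The unit ball of a reflexive space is the closed convex hull of its strongly exposed points. By Milman's theorem, their weak closure contains all extreme points. We conclude by taking weak limits in one variable at a time.
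\end{proof}

The topological ingredient is a discrete form of the no-retraction theorem. Given integers $K\geq1$ and $L\geq4$, put $\lambda=e^{2\pi i/L}$ and $\T_L=\{1,\lambda,\dots,\lambda^{L-1}\}$. Two points of $\T_L^K$ are \emph{neighbours} if they differ in at most one coordinate. We write
\[
z_{r,s}:=(\underbrace{\lambda^{r+1},\dots,\lambda^{r+1}}_{s},\underbrace{\lambda^{r},\dots,\lambda^{r}}_{K-s})\,,\qquad 0\leq r<L,\quad 0\leq s<K.
\]
Listed in lexicographic order of $(r,s)$ and followed by $z_{L,0}:=z_{0,0}$, these points form a closed walk in which consecutive points are neighbours.

\begin{lem}\label{lem:winding}
No function $F\colon\T_L^K\to\C\setminus\{0\}$ satisfies both of the following conditions:
\begin{enumerate}
\item[($i$)] $|F(z')/F(z)-1|\leq1/2$ whenever $z$ and $z'$ are neighbours,
\item[($ii$)] $\re\big(\lambda^{-r}F(z_{r,s})\big)\geq0$ for all $r,s$.
\end{enumerate}
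\end{lem}

\begin{proof}
Suppose that $F$ does. For neighbours $z,z'$, let $\theta(z,z')\in[-\pi/6,\pi/6]$ be the principal argument of $F(z')/F(z)$. The sum of $\theta$ along a closed walk belongs to $2\pi\mathbb{Z}$, so it vanishes if the walk has four steps. Put
\[
z^{(k)}:=(z_1,\dots,z_k,1,\dots,1)\,,\qquad \Phi(z):=\sum_{k=1}^K\theta(z^{(k-1)},z^{(k)}).
\]
If $z$ and $y$ are neighbours, then $z^{(k-1)},z^{(k)},y^{(k)},y^{(k-1)},z^{(k-1)}$ is a closed walk with four steps. Adding the resulting identities over $k$ gives $\theta(z,y)=\Phi(y)-\Phi(z)$. Hence $\theta$ has sum zero along every closed walk.

By ($ii$), the number $F(z_{r,s})$ has an argument $2\pi r/L+\psi_{r,s}$ with $|\psi_{r,s}|\leq\pi/2$, where we take $\psi_{L,0}=\psi_{0,0}$. At each step of the walk $(z_{r,s})$, the increment of this argument has modulus at most $3\pi/2$ and is congruent to $\theta$ modulo $2\pi$. It is therefore equal to $\theta$. But these increments add up to $2\pi$, a contradiction.
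\end{proof}

For the rest of the section, $X$, $\A$ and $\B$ are as in Theorem \ref{thm:super}. The infimum in \eqref{eq:inf} does not change if we replace $\A$ by $\T\A$ and $\B$ by the weak closure of $\T\B$, and we do so. Then for each $x\in X$ there is $b\in\B$ with $b(x)=\|x\|$.

We use two classical facts. First, by Enflo's theorem \cite{Enf72}, the real space underlying $X^\ast$ has a uniformly convex norm $\tn{\cdot}$ with
\[
\|y\|\leq\tn{y}\leq C\|y\|\,,\qquad y\in X^\ast.
\]
Second, by the theorem of Gurarii--Gurarii and James \cite{Jam72}, for each normalized basic sequence $(x_k)$ in $X$ there are $\kappa>0$ and $q<\infty$ such that
\begin{equation}\label{eq:James}
\Big\|\sum_k c_kx_k\Big\|\geq\kappa\Big(\sum_k|c_k|^q\Big)^{1/q}
\end{equation}
for all finitely supported $(c_k)$. For complex coefficients, one applies the real statement to $x_1,ix_1,x_2,ix_2,\dots$

Fix a free ultrafilter $\U$ on $\N$. The ultrapowers $X_\U$ and $Y:=(X^\ast)_\U$ are reflexive and are paired by $y(x)=\lim_\U y_m(x_m)$. The norm that $\tn{\cdot}$ induces on $Y$ is uniformly convex. We denote by $\A_\U$ and $\B_\U$ the sets of classes of sequences in $\A$ and $\B$, and by $\widetilde{\B}\subset B_Y$ the weak closure of $\B_\U$. We write $[N]=\{1,\dots,N\}$, and ``increasing'' always means strictly increasing.

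The next lemma provides an element of $\widetilde{\B}$ whose coordinates can be moved or erased without leaving $\widetilde{\B}$. Its proof combines the Ramsey argument of Brunel and Sucheston \cite{BS74} with the minimal norm argument familiar from the mean ergodic theorem.

\begin{lem}\label{lem:spreading}
Let $\omega\in\T$ and $\sigma_0>0$. There exist $N\in\N$, unit vectors $(e_t)_{t\in\Q}$ in $X_\U$, scalars $\beta_1,\dots,\beta_N$ of modulus at most one, and an element $b_u\in\widetilde{\B}$ for each $S\subset[N]$ and each increasing map $u\colon S\to\Q$, such that:
\begin{enumerate}
\item[($i$)] $b_u(e_{u(j)})=\beta_j$ for $j\in S$, and $b_u(e_t)=0$ for $t\notin u(S)$,
\item[($ii$)] $\sigma:=\big\|\sum_{j=1}^N\omega^je_j\big\|=\sum_{j=1}^N\omega^j\beta_j\geq\sigma_0$,
\item[($iii$)] the number $f(S):=\tn{b_u}$ depends only on the domain $S$ of $u$,
\item[($iv$)] if $u'$ extends $u$, then $\tn{b_{u'}}\geq\tn{b_u}$ and $\tn{(b_u+b_{u'})/2}\geq\tn{b_u}$.
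\end{enumerate}
\end{lem}

\begin{proof}
Take a normalized basic sequence $(x_k)$ in $X$, and choose $N$ with $\kappa N^{1/q}\geq\sigma_0$, where $\kappa$ and $q$ come from \eqref{eq:James}. An increasing map with domain $[N]$ will be called \emph{total}.

\emph{Step 1: total maps.} For each increasing $u\colon[N]\to\N$ pick $y_u\in\B$ with
\[
y_u\Big(\sum_{j=1}^N\omega^jx_{u(j)}\Big)=\Big\|\sum_{j=1}^N\omega^jx_{u(j)}\Big\|.
\]
Consider the quantities $y_u(x_k)$ and $\tn{\sum_r\alpha_ry_{u_r}}$, where the sum is finite and $\alpha_r\in\Q$. Once we fix the coefficients and the relative order of the integers involved, each quantity becomes a bounded function on the subsets of $\N$ of a given finite size. Enumerate these countably many functions. By Ramsey's theorem, there is an infinite set $\mathbb{M}_m\subset\N$ on whose subsets each of the first $m$ functions oscillates by less than $1/m$. Write $\Q$ as an increasing union of finite sets $F_m$, and choose increasing maps $\pi_m\colon F_m\to\mathbb{M}_m$. For $t\in\Q$ and total $u\colon[N]\to\Q$, let
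\[
e_t:=(x_{\pi_m(t)})_\U\,,\qquad b_u:=(y_{\pi_m\circ u})_\U\,;
\]
the entries are defined for all large $m$. For real $\alpha_r$ and any increasing $\Q$-valued map $g$ defined on the rationals involved, we then have
\begin{equation}\label{eq:invariance}
\tn{\textstyle\sum_r\alpha_rb_{g\circ u_r}}=\tn{\textstyle\sum_r\alpha_rb_{u_r}}\,,\qquad b_{g\circ u}(e_{g(t)})=b_u(e_t).
\end{equation}
So $\beta_j:=b_u(e_{u(j)})$ does not depend on $u$, and $t\mapsto b_u(e_t)$ is constant on each interval of $\Q\setminus u([N])$. This constant is zero: if $t_1<t_2<\cdots$, then $(e_{t_k})$ is a normalized basic sequence in a reflexive space, hence weakly null. This proves ($i$) for total maps. The map $u(j)=j$ gives ($ii$).

\emph{Step 2: partial maps.} Let $u$ have domain $S\neq[N]$. For $j\notin S$ put $\tau(j):=\min\{u(j')\colon j'\in S,\ j'>j\}$, with $\min\emptyset=+\infty$. Say that a sequence $(u_k)$ of total extensions of $u$ \emph{escapes} if $u_k(j)\to\tau(j)$ for each $j\notin S$. We claim that $(b_{u_k})$ then converges weakly, to a limit that depends only on $u$.

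By reflexivity, it suffices to show that if two escaping sequences give weak limits $p$ and $p'$, then $p=p'$. Taking terms from them alternately, we find a sequence $(v_k)$ such that $b_{v_{2k-1}}\to p$ and $b_{v_{2k}}\to p'$ weakly, and
\[
v_k(j)<v_{k+1}(j')\quad\text{whenever } j,j'\notin S \text{ and } \tau(j)=\tau(j').
\]
Let $\varepsilon>0$. Since $b_{v_{4k+1}}-b_{v_{4k+3}}\to0$ weakly, Mazur's theorem gives convex coefficients $\alpha_1,\dots,\alpha_l$ and integers $k_1<\dots<k_{2l}$ with
\[
\tn{\textstyle\sum_{r=1}^l\alpha_r(b_{v_{k_{2r-1}}}-b_{v_{k_{2r}}})}<\varepsilon.
\]
By \eqref{eq:invariance}, this holds for every choice of $k_1<\dots<k_{2l}$. Letting $k_1\to\infty$ with $k_r\equiv r \pmod 2$, we obtain $\tn{p-p'}\leq\varepsilon$, and the claim follows.

We define $b_u\in\widetilde{\B}$ as this limit. A given $t\notin u(S)$ lies outside $u_k([N])$ for large $k$, so ($i$) passes to the limit.

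\emph{Step 3: minimality.} For any $u$, let $C_u$ be the closed convex hull of the vectors $b_v$, where $v$ is a total extension of $u$. Then $b_u\in C_u$. Given a convex combination $y=\sum_r\alpha_rb_{v_r}$ of such vectors, choose increasing maps $g_k$ on $\bigcup_rv_r([N])$ that fix $u(S)$ and make each sequence $(g_k\circ v_r)_k$ escape. Then $\sum_r\alpha_rb_{g_k\circ v_r}\to b_u$ weakly, so $\tn{b_u}\leq\tn{y}$ by \eqref{eq:invariance}. Thus
\[
\tn{b_u}=\min\{\tn{y}\colon y\in C_u\}.
\]
Two increasing maps with the same domain differ by an increasing bijection of $\Q$, so \eqref{eq:invariance} yields ($iii$). If $u'$ extends $u$, then $b_{u'}\in C_{u'}\subset C_u$, which yields ($iv$).
\end{proof}

Shifting a block of coordinates of $b_u$ rotates its contribution to $b_u(\sum_j\omega^je_j)$. We now show that, after erasing a set of very small weight, we can make such rotations one block at a time, with each of them changing the functional very little.

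\begin{prop}\label{prop:cube}
For each $\gamma>0$ there exist $K\geq1$, $L\geq4$, a unit vector $x\in X_\U$ and a family $(b_z)_{z\in\T_L^K}$ in $\widetilde{\B}$ such that:
\begin{enumerate}
\item[($i$)] $\|b_z-b_{z'}\|\leq\gamma$ whenever $z$ and $z'$ are neighbours,
\item[($ii$)] $|b_{z_{r,s}}(x)-\lambda^r|\leq1/2$ for all $r,s$,
\item[($iii$)] $\sum_{r=0}^{L-1}\sum_{s=0}^{K-1}\big(1-|b_{z_{r,s}}(x)|\big)\leq1/2$.
\end{enumerate}
\end{prop}

\begin{proof}
By uniform convexity, there is $\delta>0$ such that $\|y-y'\|\leq\gamma/2$ whenever $y,y'\in Y$ satisfy $\tn{y}\leq\tn{y'}\leq C$ and $\tn{(y+y')/2}\geq\tn{y'}-\delta$. Fix an integer $m>C/\delta$ and put
\[
h_0:=2000\,,\qquad h_{l+1}:=h_l^4\,,\qquad M:=h_m.
\]
Apply Lemma \ref{lem:spreading} with $\omega=e^{2\pi i/M}$ and $\sigma_0=17M^3$. The set function $f$ takes values in $[0,C]$. By item ($iv$) of that lemma it is nondecreasing, and if $u'\colon S'\to\Q$ extends $u\colon S\to\Q$, then
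\begin{equation}\label{eq:close}
f(S')-f(S)\leq\delta\quad\Longrightarrow\quad\|b_u-b_{u'}\|\leq\gamma/2.
\end{equation}
Define
\[
x:=\frac1\sigma\sum_{j=1}^N\omega^je_j\,,\qquad \rho_j:=\frac{\omega^j\beta_j}{\sigma}\,,\qquad \mu(S):=\sum_{j\in S}|\rho_j|.
\]
We have $\sum_j\rho_j=1$ and $|\rho_j|\leq1/\sigma_0$. If $u$ is the inclusion of $S$ in $\Q$, then $b_u(x)=\sum_{j\in S}\rho_j$. Therefore
\begin{equation}\label{eq:partial}
\Big|\sum_{j\in S}\rho_j\Big|\leq1\quad\text{for all } S\subset[N].
\end{equation}
Separating the positive and negative real and imaginary parts, we get $\mu([N])\leq4$.

\emph{Choice of the scale.} The numbers
\[
\varphi_l:=\min\{f([N]\setminus J)\colon J\subset[N],\ \mu(J)\leq1/h_l\}
\]
satisfy $0\leq\varphi_0\leq\dots\leq\varphi_m\leq C$. Fix $l<m$ with $\varphi_{l+1}-\varphi_l\leq\delta$, and write $h:=h_l$. Note that $h^4$ divides $M$. Choose $J$ with $\mu(J)\leq h^{-4}$ and $f([N]\setminus J)=\varphi_{l+1}$.

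Cut $[N]$ into consecutive intervals $I_1,\dots,I_K$, closing each one as soon as its weight $\mu$ reaches $1/(4h)$. Since $|\rho_j|\leq1/(4h)$, we have
\[
\mu(I_k)\leq\frac1{2h}\,,\qquad K\leq16h+1\leq17h.
\]
Let $S$ be obtained from $[N]\setminus J$ by removing the last $M$ elements of each $I_k$, or all of $I_k$ if it is shorter. Then
\begin{equation}\label{eq:loss}
\mu([N]\setminus S)\leq h^{-4}+17hM/\sigma_0\leq2h^{-4}.
\end{equation}
Hence the complement of $S\setminus I_k$ has weight at most $1/h$, and so
\begin{equation}\label{eq:sandwich}
\varphi_l\leq f(S\setminus I_k)\leq f(S)\leq f([N]\setminus J)\leq\varphi_l+\delta\,,\qquad 1\leq k\leq K.
\end{equation}

\emph{The functionals.} Let $L:=h^2$, so that $\lambda=\omega^{M/L}$. Given $z=(\lambda^{t_1},\dots,\lambda^{t_K})$ with integers $0\leq t_k<L$, define
\[
u_z(j):=j+t_kM/L\,,\qquad j\in S\cap I_k.
\]
This map sends $S\cap I_k$ into $I_k$, so it is increasing on $S$. We set $b_z:=b_{u_z}$. If $z$ and $z'$ differ only in the $k$-th coordinate, then $u_z$ and $u_{z'}$ have the same restriction to $S\setminus I_k$. Thus \eqref{eq:close} and \eqref{eq:sandwich} prove ($i$).

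By item ($i$) of Lemma \ref{lem:spreading},
\[
b_z(x)=\sum_{k=1}^Kz_kv_k\,,\qquad\text{where } v_k:=\sum_{j\in S\cap I_k}\rho_j.
\]
Put $V_s:=v_1+\dots+v_s$. Then $|V_s|\leq1$ by \eqref{eq:partial}, and $|V_K-1|\leq2h^{-4}$ by \eqref{eq:loss}. We have $b_{z_{r,s}}(x)=\lambda^rp_s$, where $p_s:=V_K+(\lambda-1)V_s$. Since $|\lambda-1|\leq2\pi h^{-2}$, this proves ($ii$).

The number $p_s':=V_K+(\overline{\lambda}-1)V_s$ is also of the form $b_z(x)$, so $|p_s'|\leq1$. Moreover, $p_s+p_s'=2V_K-|\lambda-1|^2V_s$. It follows that
\[
|p_s|\geq2(1-2h^{-4})-4\pi^2h^{-4}-1\geq1-44h^{-4}.
\]
The sum in ($iii$) has $KL\leq17h^3$ terms, so it is at most $748/h\leq1/2$.
\end{proof}

It remains to bring the two constructions together.

\begin{proof}[Proof of Theorem \ref{thm:super}]
Suppose that the infimum in \eqref{eq:inf} is $c>0$. Then $|b(a)|\geq c$ for all $a\in\A_\U$ and $b\in\widetilde{\B}$. Apply Proposition \ref{prop:cube} with $\gamma=c/2$, and put
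\[
\eta_{r,s}:=\frac{b_{z_{r,s}}(x)}{|b_{z_{r,s}}(x)|}\,,\qquad y:=\sum_{r=0}^{L-1}\sum_{s=0}^{K-1}\overline{\eta_{r,s}}\;b_{z_{r,s}}\in Y.
\]
By item ($iii$), $\|y\|\geq y(x)\geq KL-1/2$. Since $B_X=\overline{\co}(\A)$, there is $a\in\A_\U$ with $y(a)=\|y\|$. We check that $F(z):=b_z(a)$ contradicts Lemma \ref{lem:winding}.

We have $c\leq|F|\leq1$, and $|F(z)-F(z')|\leq c/2$ for neighbours. This gives the first condition of that lemma. The $KL$ numbers $\re(\overline{\eta_{r,s}}F(z_{r,s}))$ are at most $1$ and have sum at least $KL-1/2$, so each of them is at least $1/2$. Thus the angle between $F(z_{r,s})$ and $\eta_{r,s}$ is at most $\pi/3$. By item ($ii$) of the proposition, the angle between $\eta_{r,s}$ and $\lambda^r$ is at most $\pi/6$. The second condition follows, and \eqref{eq:inf} is proved.

By the Krein--Milman theorem, \eqref{eq:inf} applies to the sets of extreme points of $B_X$ and $B_{X^\ast}$. Lemma \ref{lem:LMP} then shows that $X$ fails the alternative Daugavet property.
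\end{proof}

Complex spaces satisfy $n(X)\geq e^{-1}$ (see \cite{DMPW70}), and a complex reflexive space of dimension greater than one can be renormed to have any numerical index in $[e^{-1},1)$ \cite{FMP03}. Since superreflexivity is preserved by renorming, we can now determine the whole set of values.

\begin{cor}
The numerical indices of the equivalent norms on an infinite-dimensional complex superreflexive space form exactly the interval $[e^{-1},1)$. This applies to $\ell_p$, $L_p[0,1]$ and the Schatten classes $S_p$ for $1<p<\infty$.
\end{cor}

\section{Complex finite-dimensional Banach spaces}\label{sec:finite}

Let $G$ be a finite graph with vertex set $V$. A \emph{clique} is a set of pairwise adjacent vertices, and a \emph{stable set} is a set of pairwise non-adjacent vertices. The graph is \emph{perfect} if the chromatic number of each induced subgraph equals the size of its largest clique. As in \cite{Rei91,KL09}, we let $X_G$ be $\C^V$ with the norm
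\[
\|x\|:=\max\Big\{\sum_{v\in Q}|x_v|\colon Q\text{ is a clique of }G\Big\}.
\]
The following theorem completes the classification.

\begin{thm}\label{thm:finite}
For a finite-dimensional complex Banach space $X$, the following are equivalent:
\begin{enumerate}
\item[($i$)] $n(X)=1$,
\item[($ii$)] $n_L(X)=1$,
\item[($iii$)] $X$ is linearly isometric to $X_G$ for a perfect graph $G$ in which every maximal clique meets every maximal stable set.
\end{enumerate}
The graph in ($iii$) is unique up to isomorphism.
\end{thm}

The new point is the existence of a $1$-unconditional basis. Until the proof of the theorem, $X$ is a finite-dimensional complex space satisfying \eqref{eq:McG}, and $\A$ and $\B$ are the sets of extreme points of $B_X$ and $B_{X^\ast}$. This assumption is symmetric in $X$ and $X^\ast$. Since $\B$ is norming and the points of $\T$ are extreme in the unit disc,
\[
\A=\{x\in X\colon|b(x)|=1\text{ for all }b\in\B\},
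\]
and likewise for $\B$. So $\A$ and $\B$ are compact real algebraic sets. By Whitney's theorem \cite{Whi57}, they have finitely many connected components.

For $a,a'\in\A$, we write $a\sim a'$ if the function $b\mapsto b(a')/b(a)$ is constant on each component of $\B$. This is an equivalence relation with closed classes. To count them we use the \emph{unit theorem} \cite{Ros57,Sam66}: on an irreducible complex affine variety, the invertible regular functions form a finitely generated group modulo the nonzero constants.

\begin{lem}\label{lem:units}
The relation $\sim$ has finitely many classes.
\end{lem}

\begin{proof}
Identify $X$ and $X^\ast$ with $\C^m$ by means of dual bases. Let $\mathcal{V}\subset\C^{2m}$ be the Zariski closure of $\{(a,\overline{a})\colon a\in\A\}$. For each $b\in\B$, condition \eqref{eq:McG} implies
\[
\Big(\sum_{k=1}^mb_kz_k\Big)\Big(\sum_{k=1}^m\overline{b_k}\,z_k'\Big)=1\,,\qquad (z,z')\in\mathcal{V}.
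\]
So $(z,z')\mapsto b(z)$ is an invertible regular function on each irreducible component $\mathcal{V}_0$ of $\mathcal{V}$. By the unit theorem, there are only countably many such functions up to constant factors. Hence, if $(a,\overline a)$ and $(a',\overline{a'})$ lie in $\mathcal{V}_0$, the continuous function $b\mapsto b(a')/b(a)$ has countable range. It is then constant on connected sets, that is, $a\sim a'$. Since $\mathcal{V}$ has finitely many irreducible components, the lemma follows.
\end{proof}

For a class $\Gamma$, we put $D_\Gamma:=\co(\A\setminus\Gamma)$. By the lemma, this set is compact (possibly empty). It misses $\Gamma$, whose points are extreme, and
\begin{equation}\label{eq:split}
B_X=\co(\Gamma\cup D_\Gamma).
\end{equation}
The next two propositions exploit this decomposition near a point of $\Gamma$.

\begin{prop}\label{prop:tori}
For each class $\Gamma$ there is a finite set $S\subset S_X$ such that
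\[
\Gamma=\Big\{\sum_{p\in S}\zeta_p\,p\colon\zeta_p\in\T\Big\},
\]
and each component of $\B$ annihilates all elements of $S$ but one. In particular, the classes are the connected components of $\A$, and $S$ is isometrically equivalent to the unit vector basis of $\ell_\infty^{S}$.
\end{prop}

\begin{proof}
Let $J$ be the set of components of $\B$, and fix $a\in\Gamma$. Let $E$ be the space of all $x\in X$ such that $b\mapsto b(x)/b(a)$ is constant on each component. It does not depend on the choice of $a\in\Gamma$, and $\Gamma=\A\cap E$. Sending $x$ to the list of these constants identifies $E$ isometrically with a subspace $E_a$ of $\ell_\infty^J$. Under this identification, $a$ is the constant vector $\one$, and $\Gamma$ is the set of vectors in $E_a$ with all coordinates in $\T$. From \eqref{eq:split} and $\Gamma\subset E$ we get
\begin{equation}\label{eq:splitE}
B_E=\co\big(\Gamma\cup(D_\Gamma\cap E)\big).
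\end{equation}
It suffices to prove that $E_a$ is a subalgebra of $\ell_\infty^J$ closed under conjugation. Indeed, $E_a$ is then spanned by the indicators of the blocks of a partition of $J$, and these form the required set $S$.

Let $R:=\{\re u\colon u\in E_a\}\subset\R^J$. The cone $R_+$ of nonnegative vectors in $R$ contains $\one$, so its extreme rays span $R$. Let $f$ generate one of them, with $\max_jf_j=1$, and put $Z:=\{j\colon f_j=0\}$. If $g\in R$ vanishes on $Z$, then $f\pm\varepsilon g\in R_+$ for small $\varepsilon$, so $g\in\R f$. Taking real and imaginary parts, we obtain
\begin{equation}\label{eq:vanish}
u\in E_a\,,\ u|_Z=0\quad\Longrightarrow\quad u\in\C f.
\end{equation}

We claim that $f\in E_a$. Otherwise, restriction to $Z$ is injective on $E_a$ by \eqref{eq:vanish}. In that case there is a constant $C$ with
\begin{equation}\label{eq:domination}
\sum_{j\in J}\re(1-y_j)\leq C\sum_{j\in Z}\re(1-y_j)\,,\qquad y\in B_E.
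\end{equation}
For $y\in\Gamma$, this follows from the injectivity and the identity $2\re(1-y_j)=|1-y_j|^2$. On the compact set $D_\Gamma\cap E$ the sum on the right is positive, since it vanishes only at $y=\one$. The general case follows from \eqref{eq:splitE}. Now choose $v\in E_a$ with $\re v=f$. For $t>0$, the vector $y=(\one-tv)/(1+t^2\|v\|^2)$ lies in $B_E$, and $\re(\one-y)=tf+O(t^2)$. This contradicts \eqref{eq:domination} for small $t$, and the claim is proved. Thus $R\subset E_a$, so $E_a$ is closed under conjugation. This holds for every $a\in\Gamma$.

By \eqref{eq:vanish}, the face $\{y\in B_E\colon y|_Z=1\}$ of $B_E$ is the disc
\[
\{\one+(\zeta-1)f\colon|\zeta|\leq1\}.
\]
Its points with $\zeta\in\T$ are extreme in $B_E$, so they belong to $\Gamma\cup D_\Gamma$ by \eqref{eq:splitE}. For $\zeta\neq1$ close to $1$ they must belong to $\Gamma$, which forces $f_j\in\{0,1\}$ for all $j$. Therefore $a':=\one+(i-1)f$ lies in $\Gamma$, and $E_{a'}=E_a/a'$ is closed under conjugation. For $u\in E_a$, the conjugate $ua'$ of $\overline u/a'$ then belongs to $E_a/a'$. This means that $u\,(a')^2=u-2uf$ belongs to $E_a$. Hence $fE_a\subset E_a$. As the vectors $f$ span $E_a$, this space is an algebra.
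\end{proof}

We next show that each of the vectors just found can be rotated by isometries of the whole space.

\begin{prop}\label{prop:rotation}
Let $\Gamma$ and $S$ be as in Proposition \ref{prop:tori}. For each $p\in S$ there is $p^\ast\in X^\ast$ with $p^\ast(p)=1$ such that
\[
U_\zeta x:=x+(\zeta-1)\,p^\ast(x)\,p
\]
defines an isometry of $X$ for every $\zeta\in\T$.
\end{prop}

\begin{proof}
Put $a:=\sum_{p\in S}p$. For $p\in S$ and $x\in X$, let
\[
\B_p:=\{b\in\B\colon b(p)=1\}\,,\qquad K_p(x):=\co\{b(x)\colon b\in\B_p\}\subset\C.
\]
The sets $\B_p$ partition $\{b\in\B\colon b(a)=1\}$. From now on we fix $p\in S$.

\emph{Step 1: each supporting line meets $K_p(x)$ in a single point.} Rotating $x$ and adding real multiples of the elements of $S$, we may assume that the line is the imaginary axis and that $\max\re K_{p'}(x)=0$ for all $p'\in S$. We must show that $b_1(x)=b_2(x)$ whenever $b_1,b_2\in\B_p$ and $\re b_1(x)=\re b_2(x)=0$.

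For $t>0$, our normalization implies that $y_t:=(a+tx)/(1+t^2\|x\|^2)$ belongs to $B_X$. By \eqref{eq:split}, we can write
\[
y_t=(1-s_t)g_t+s_td_t\,,\qquad g_t\in\co(\Gamma),\quad d_t\in D_\Gamma,\quad 0\leq s_t\leq1,
\]
where we take $s_t=0$ and $d_t=0$ if $D_\Gamma$ is empty. As $t\to0$ we have $y_t\to a$. Since $a$ is an extreme point outside the compact set $D_\Gamma$, it follows that $s_t\to0$. For $k=1,2$, the inequality $|1-\xi|^2\leq2\re(1-\xi)$ on the unit disc gives
\[
s_t\,|1-b_k(d_t)|^2\leq2s_t\re(1-b_k(d_t))\leq2\re(1-b_k(y_t))\leq2t^2\|x\|^2.
\]
The functionals $b_1$ and $b_2$ agree on $\Gamma$, so
\[
\frac{t\,|b_1(x)-b_2(x)|}{1+t^2\|x\|^2}=s_t\,|b_1(d_t)-b_2(d_t)|\leq2\sqrt{2s_t}\;t\,\|x\|.
\]
Dividing by $t$ and letting $t\to0$, we get $b_1(x)=b_2(x)$.

\emph{Step 2: $K_p(x)$ is a disc}, possibly of radius zero. By Proposition \ref{prop:tori} applied to $X^\ast$, each component of $\B$ has the form $\{\sum_{q\in Q}\zeta_qq\colon\zeta_q\in\T\}$. If it meets $\B_p$, then $|\sum_q\zeta_qq(p)|=1$ for all choices of $\zeta_q$. So exactly one $q_0\in Q$ does not vanish at $p$, and we may assume that $q_0(p)=1$. The values at $x$ of the elements of $\B_p$ in this component have as convex hull the disc of centre $q_0(x)$ and radius $\sum_{q\neq q_0}|q(x)|$. Thus there are distinct functionals $q_1,\dots,q_l$, independent of $x$ and equal to $1$ at $p$, such that $K_p(x)$ is the convex hull of finitely many discs with centres in $\{q_1(x),\dots,q_l(x)\}$.

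Keep only the distinct discs that are maximal for inclusion. For each of them, consider the set of directions in $\T$ whose supporting line to $K_p(x)$ touches it. These sets are closed and cover $\T$. They are also disjoint: by Step 1, two discs touching the same supporting line touch it at the same point, so one contains the other. Since $\T$ is connected, one disc touches all the supporting lines, and it equals $K_p(x)$.

\emph{Step 3: the centre is linear.} The centre $c(x)$ of $K_p(x)$ depends continuously on $x$ and belongs to $\{q_1(x),\dots,q_l(x)\}$. The complement of the finitely many complex hyperplanes $\ker(q_j-q_k)$, $j\neq k$, is connected and dense in $X$. On it, the index $k$ with $c(x)=q_k(x)$ is unique and locally constant. Hence $c$ coincides with one of the functionals $q_k$, which we call $p^\ast$.

Finally, $K_p(U_\zeta x)=K_p(x)+(\zeta-1)p^\ast(x)$ is a disc with the same radius as $K_p(x)$ and with centre $\zeta p^\ast(x)$. Therefore
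\[
\max_{b\in\B_p}|b(U_\zeta x)|=\max_{b\in\B_p}|b(x)|.
\]
Every $b\in\B\setminus\T\B_p$ vanishes at $p$, so it satisfies $b(U_\zeta x)=b(x)$. We conclude that $\|U_\zeta x\|=\|x\|$.
\end{proof}

These isometries will give the basis. The passage from the basis to the graph follows Reisner \cite{Rei91}. It uses the polyhedral characterization of perfect graphs due to Fulkerson, Lov\'asz and Chv\'atal (see \cite{Chv75}): $G$ is perfect if and only if
\begin{equation}\label{eq:perfect}
\{x\in B_{X_G}\colon x\geq0\}=\co\{\one_S\colon S\text{ is a stable set of }G\},
\end{equation}
where $\one_S$ is the indicator of $S$ and the empty set counts as stable. We write $\T^S$ for the set of vectors in $\C^V$ whose modulus is $\one_S$.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The implication ($ii$)$\Rightarrow$($i$) holds because $n_L(X)\leq n(X)$.

($i$)$\Rightarrow$($iii$). By Lemma \ref{lem:LMP}, the preceding results apply. For each component of $\A$ choose a set as in Proposition \ref{prop:tori}, and let $P$ be the union of these sets. Then $P$ spans $X$. Fix $p\in P$, and take $p^\ast$ and $U_\zeta$ from Proposition \ref{prop:rotation}. Since $\T$ is connected and $U_1$ is the identity, $U_\zeta$ maps each component of $\A$ onto itself. It therefore acts isometrically on the span $\ell_\infty^{S'}$ of that component. Linear isometries of $\ell_\infty^{S'}$ permute the coordinate axes, so by continuity $U_\zeta$ preserves each axis. This shows that
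\[
p^\ast(p')=0\quad\text{for all }p'\in P\setminus\C p.
\]
Let $V\subset P$ contain one element from each line $\C p$. Then $V$ is a basis of $X$ with coordinate functionals $p^\ast$, and it is $1$-unconditional by Proposition \ref{prop:rotation}.

Identify $X$ and $X^\ast$ with $\C^V$. All coordinates of the elements of $\A$ and $\B$ have modulus $0$ or $1$. By unconditionality, there are families $\mathcal{S}$ and $\mathcal{Q}$ of subsets of $V$ with
\begin{equation}\label{eq:AB}
\A=\bigcup_{S\in\mathcal{S}}\T^S\,,\qquad \B=\bigcup_{Q\in\mathcal{Q}}\T^Q.
\end{equation}
Condition \eqref{eq:McG} says that $S\cap Q$ is always a single point. Define $G$ by joining two vertices when they lie in a common member of $\mathcal{Q}$. Then the members of $\mathcal{Q}$ are cliques and those of $\mathcal{S}$ are stable.

If $S_0$ is stable, then $\|\one_{S_0}\|\leq1$, so $\one_{S_0}$ is a convex combination of elements of $\A$. These must equal $1$ on $S_0$, so $S_0$ is contained in a member of $\mathcal{S}$. Similarly, a clique $Q_0$ meets each member of $\mathcal{S}$ at most once, so $\one_{Q_0}\in B_{X^\ast}$ and $Q_0$ is contained in a member of $\mathcal{Q}$. By extremality, no member of either family properly contains another. Thus $\mathcal{S}$ and $\mathcal{Q}$ consist exactly of the maximal stable sets and the maximal cliques, and $X=X_G$.

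Each $x\geq0$ in $B_X=\co(\A)$ is dominated by a convex combination of indicators of stable sets. Since subsets of stable sets are stable, $x$ is itself such a combination. So \eqref{eq:perfect} holds and $G$ is perfect.

($iii$)$\Rightarrow$($ii$). Define $\A$ and $\B$ by \eqref{eq:AB}, using the maximal stable sets and the maximal cliques. Then $B_{X^\ast}=\co(\B)$ by the definition of the norm, and $B_X=\co(\A)$ by \eqref{eq:perfect}. A clique and a stable set share at most one vertex, so $|b(a)|=1$ for all $a\in\A$ and $b\in\B$. Let $F\colon X\to X$ be Lipschitz. We pass to its derivatives, as in \cite{WHT14,PH25}. If $F$ has an $\R$-linear derivative $T$ at $x_0$, choose $a\in\A$ and $b\in\B$ with $|b(Ta)|=\|T\|$. Rotating $b$, we may assume that $b(a)=1$. Then
\[
\|T\|=\lim_{t\to0^+}\frac{|b(F(x_0+ta)-F(x_0))|}{t}\leq w_L(F).
\]
By Rademacher's theorem, $\|F\|_L$ is the supremum of the norms of these derivatives. Hence $n_L(X)=1$.

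For the uniqueness, note that the sets $\T^S$ are the components of the set of extreme points of $B_{X_G}$. A linear isometry between two spaces as in ($iii$) therefore maps each subspace $\ell_\infty^S$ onto a subspace of the same kind, and so maps coordinate axes to coordinate axes. It preserves adjacency, because two distinct vertices $v,v'$ are adjacent exactly when $\|\one_{\{v,v'\}}\|=2$.
\end{proof}

The theorem has no real counterpart. The hyperplane $\{x\colon x_1+\dots+x_6=0\}$ of the real space $\ell_\infty^6$ satisfies \eqref{eq:McG}, since the extreme points of its ball have all coordinates equal to $\pm1$. Its isometries permute the coordinates up to a common sign. They form the group $\mathfrak{S}_6\times\{\pm1\}$, whose Sylow $2$-subgroups are non-abelian of order $32$. So this group contains no copy of $\{\pm1\}^5$, and the space has no $1$-unconditional basis.

We close with an application to the Banach--Mazur distance $d$. Oikhberg \cite{Oik05} proved that $d(X,\ell_2^m)\geq c\,m^{1/4}$ for $m$-dimensional spaces with numerical index one, and it is asked in \cite{KMP06} whether the right order is $\sqrt m$. For complex scalars we obtain the exact value.

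\begin{cor}
Up to isometry, there are only finitely many $m$-dimensional complex spaces $X$ with $n(X)=1$. Each of them satisfies $d(X,\ell_2^m)=\sqrt m$.
\end{cor}

\begin{proof}
The first assertion is immediate from Theorem \ref{thm:finite}, and $d(X,\ell_2^m)\leq\sqrt m$ by John's theorem. Write $X=X_G$, and let $\|\cdot\|_H$ be a Hilbert norm with $\|x\|_H\leq\|x\|\leq D\|x\|_H$. Averaging its square over $\T^V$, we may assume that $\|x\|_H^2=\sum_v\alpha_v|x_v|^2$ with $\alpha_v>0$. Testing the first inequality on $\one_S$, and the dual of the second on $\one_Q$, gives
\[
\sum_{v\in S}\alpha_v\leq1\,,\qquad \sum_{v\in Q}\alpha_v^{-1}\leq D^2
\]
for all stable sets $S$ and cliques $Q$. By \eqref{eq:AB}, the functional $(\alpha_v)$ has norm at most $1$ and the vector $(\alpha_v^{-1})$ has norm at most $D^2$. Pairing them, we get $m\leq D^2$.
\end{proof}

\end{document}
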